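\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\title{The Sharp Bound for Affine Copies of Three-Point Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $P=\{0,a,b\}$ with $0<a<b$ coprime, and let $M_P(A)$ be the number of
pairs $(x,d)$ with $d\ne0$ and $x,x+ad,x+bd\in A$. We show that if
$P\ne\{0,1,2\}$, then every finite $A\subset\Z$ has
\[
 M_P(A)\le\frac13|A|^2+O_P(|A|).
\]
The coefficient is best possible. In particular, the largest number of
affine copies of $\{0,1,3\}$ in a set of $n$ integers is $n^2/3+O(n)$. This
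proves a conjecture of Aaronson and answers Problem~24 in Green's list. The
best previous coefficients, due to Korsky, were $13/28$ in general and
$47/122$ for $\{0,1,3\}$.
\end{abstract}

\section{Introduction}
Up to translation and scaling, any three integers form a pattern
\[
 P=\{0,a,b\},\qquad 0<a<b,\qquad \gcd(a,b)=1.
\]
All patterns below are written in this way. In the notation of Korsky
\cite{Korsky}, the number of affine copies of $P$ in a finite set
$A\subset\Z$ is
\[
 M_P(A)=\#\{(x,d)\in\Z^2:d\ne0,\ x,x+ad,x+bd\in A\}.
\]
This is also the number of nonconstant solutions in $A$ of
\begin{equation}\label{eq:pattern}
 (b-a)x_1-bx_2+ax_3=0.
\end{equation}
We are interested in
\[
 m_P(n)=\max_{|A|=n}M_P(A),\qquad
 \gamma_P=\limsup_{n\to\infty}\frac{m_P(n)}{n^2}.
\]

\subsection*{Basic bounds and previous work}
Intervals show that $\gamma_P\ge1/b$, and a construction of Aaronson
\cite{Aaronson} shows that $\gamma_P\ge1/12$. Sorting the copies by their
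middle points gives $\gamma_P\le1/2$; see \cite{AFMKK,Korsky}. Thus
$\gamma_{\{0,1,2\}}=1/2$. For all other patterns Korsky \cite{Korsky} proved
$\gamma_P\le13/28$, by splitting the set into residue classes and applying a
three-set estimate of Lev and Pinchasi \cite{LP}. Ran\dj elovi\'c, Shao, Xu,
Zhang and Zhou \cite{RSXZZ} expressed the extremal constant of any
three-variable equation as a supremum of finite-dimensional optimization
problems, one for each modulus.

Our first theorem gives the optimal replacement for $13/28$. Exactly two of
$a$, $b-a$, $b$ are odd, and both of them equal $1$ only when $P=\{0,1,2\}$.
So the prime in the statement always exists.

\begin{theorem}[All patterns other than the progression]\label{thm:general}
Let $P\ne\{0,1,2\}$, and let $p$ be a prime dividing an odd member of
$\{a,b-a,b\}$. Put $K=6$ if $p=3$, and $K=p(p-1)/4$ if $p\ge5$. Then every
set $A$ of $n\ge1$ integers satisfies
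\[
 M_P(A)\le\frac13(n^2-n)+K(n-1).
\]
Hence $\gamma_P\le1/3$.
\end{theorem}

\subsection*{The pattern $\{0,1,3\}$}
For this pattern \eqref{eq:pattern} becomes $x+2y=3z$. The problem of
maximizing the number of solutions goes back to Ganguly. Aaronson
\cite{Aaronson} conjectured that $\gamma_{\{0,1,3\}}=1/3$, and the question is
Problem~24 in \cite{Green}. The best upper bound known to us was Korsky's
$47/122=0.3852\ldots$. We prove the conjecture with a linear error term.

\begin{theorem}[The extremal count for $\{0,1,3\}$]\label{thm:013}
For every $n\ge1$,
\[
 \frac13n^2-n\le m_{\{0,1,3\}}(n)\le\frac13n^2+\frac{17}3n-6.
\]
Hence $\gamma_{\{0,1,3\}}=1/3$.
\end{theorem}

The upper bound is the case $p=3$ of Theorem~\ref{thm:general}. For the lower
bound take $\{1,\ldots,n\}$. Each ordered pair of distinct elements that are
congruent modulo $3$ is the pair $(x,x+3d)$ of one copy, and there are at
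least $n^2/3-n$ such pairs.

We do not determine $\gamma_P$ when $b\ge4$. Nor do we treat the count
restricted to $d>0$, for which \cite{Korsky} gives the coefficient $99/400$.

\subsection*{Proof outline}
As in \cite{Korsky}, we split the set modulo $p$ and use the Lev--Pinchasi
estimate. Two points of every copy lie in a common class. If the third lies
in a much smaller class, the number of such copies can exceed what an
induction with coefficient $1/3$ allows. We therefore prove a stronger
statement: the surplus that a set can create with outside points is paid for
by a shortage of copies inside it. Related trade-offs between consecutive
levels appear in the correction term of \cite{Korsky} and in
\cite[Section~2]{RSXZZ}.

For $p\ge5$, the stronger statement follows from an inequality for weights on
a cycle. For $p=3$ that inequality fails, and the main new step is to use a
second prime. One coefficient of \eqref{eq:pattern} is even, so a different
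pair of points in each copy has equal parity. We run the induction through
the two parity classes as well as the three classes modulo $3$, and show that
one of the two splittings always succeeds. Induction on parity, with classes
modulo $4$, was used by Lev and Pinchasi \cite{LP} for $x\pm y=2z$.

Section~\ref{sec:aux} collects the basic estimates, and
Section~\ref{sec:hyp} states the stronger hypothesis.
Sections~\ref{sec:five} and~\ref{sec:three} treat $p\ge5$ and $p=3$, and are
independent of each other.

\section{Auxiliary Estimates}\label{sec:aux}
\subsection{Solutions drawn from three sets}
Write $t_+=\max\{t,0\}$. For $x,y,w\ge0$, let $\Phi(x,y,w)$ be the area of
\[
 \{(s,t):|s|\le x/2,\ |t|\le y/2,\ |s+t|\le w/2\}.
\]
This function is symmetric and homogeneous of degree two. If $x,y,w$ satisfy
the triangle inequalities, it equals $xy-\frac14(x+y-w)^2$. Otherwise it is
the product of the two smaller arguments. It never exceeds the product of any
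two arguments. Inclusion--exclusion for rectangles gives
\begin{equation}\label{eq:exchange}
 \Phi(x,y',w)+\Phi(x',y,w)\le\Phi(x,y,w)+\Phi(x',y',w)
 \qquad(x\ge x',\ y\ge y').
\end{equation}
The following is \cite[Lemma~2]{LP}, combined with the trivial bound and
applied to dilates of the three sets.

\begin{lemma}[Lev--Pinchasi]\label{lem:LP}
Let $X,Y,W\subset\Z$ be finite and let $c_1,c_2$ be nonzero integers. The
number of $(x,y)\in X\times Y$ with $c_1x+c_2y\in W$ is at most
$\Phi(|X|,|Y|,|W|)+\frac14$.
\end{lemma}

\subsection{Linear bounds and their sums}
We mostly use $\Phi$ through the next estimate, which corresponds to the
integer case of Pollard's inequality \cite{Pollard}.

\begin{lemma}[A linear upper bound]\label{lem:linear}
For all $x,y,w,t\ge0$,
\[
 \Phi(x,y,w)\le tx+(y-t)_+(w-t)_+.
\]
\end{lemma}
\begin{proof}
For $t\ge\min\{y,w\}$, use $\Phi\le x\min\{y,w\}$. On the interval
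$0\le t\le\min\{y,w\}$, the right side is $yw-t_0^2+(t-t_0)^2$, where
$t_0=(y+w-x)/2$. Its minimum is $yw$, $yw-t_0^2$, or $x\min\{y,w\}$,
according as $t_0$ lies to the left of, inside, or to the right of the
interval. In each case this equals $\Phi(x,y,w)$.
\end{proof}

The next lemma plays the part of the Jensen estimate in
\cite[Section~4]{Korsky}. For $0\le\alpha\le1$, the smaller root $\tau$ of
$(x-\tau)(y-\tau)=\alpha xy$ lies in $[0,\min\{x,y\}]$ and equals
\[
 \tau_\alpha(x,y)=\frac12\Bigl(x+y-\sqrt{\alpha(x+y)^2+(1-\alpha)(x-y)^2}\Bigr).
\]

\begin{lemma}[Summing with a common third set]\label{lem:sum}
For finitely many $x_i,y_i\ge0$, and for $w\ge0$ and $0\le\alpha\le1$,
\[
 \sum_i\Phi(x_i,y_i,w)\le
 \alpha\sum_ix_iy_i+w\,\tau_\alpha\Bigl(\sum_ix_i,\sum_iy_i\Bigr).
\]
\end{lemma}
\begin{proof}
By symmetry and Lemma~\ref{lem:linear}, the $i$th term is at most
$\alpha x_iy_i+w\tau_\alpha(x_i,y_i)$. The square root in the formula for
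$\tau_\alpha$ is a seminorm, so $\tau_\alpha$ is superadditive.
\end{proof}

\section{A Stronger Induction Hypothesis}\label{sec:hyp}
\subsection{Labels, targets and surplus}
Fix $P$, $p$ and $K$ as in Theorem~\ref{thm:general}. Rename the variables in
\eqref{eq:pattern} so that it reads
\[
 c_1x+c_2y+c_3z=0,\qquad c_1+c_2+c_3=0,\qquad 2\mid c_2,\qquad p\mid c_3.
\]
The coefficients are pairwise coprime, so each solution satisfies
\begin{equation}\label{eq:differences}
 x-y=c_3d,\qquad z-x=c_2d
\end{equation}
for some integer $d$. Put
\[
 L(x,y)=c_1x+c_2y=c_1(x-y)-c_3y.
\]
Let $p^k$ be the exact power of $p$ dividing $c_3$. The \emph{label} of an
integer $x$ is $\lfloor x/p^{k-1}\rfloor\bmod p$. For $\{0,1,3\}$ we have
$L(x,y)=x+2y$, and the label is just the residue modulo $3$.

Let $X$ be a set of $n$ integers, of which $n_r$ have label $r$. A solution is
determined by $(x,y)$, and these two points have the same label. Hence
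\begin{equation}\label{eq:trivial}
 M_P(X)\le\sum_rn_r^2-n.
\end{equation}

For a nonzero residue $h$ modulo $p$, a \emph{target of type $h$} is a finite
set $W\subset c_1hp^{k-1}+p^k\Z$. Let
\[
 R(X,W)=\#\{(x,y)\in X^2:L(x,y)\in W\}.
\]
In a pair counted here, if $y$ has label $r$, then $x$ has label $r+h$. So
\begin{equation}\label{eq:MS}
 R(X,W)\le\sum_rn_{r+h}n_r\le\kappa n^2,\qquad
 \kappa=\begin{cases}1/3,&p=3,\\1/4,&p\ge5.\end{cases}
\end{equation}
The second inequality holds for all nonnegative real $n_r$ with sum $n$. It
is the Motzkin--Straus inequality \cite{MS} for a cycle of length $p$. Define
\[
 g(n,w)=\begin{cases}\frac23nw-\kappa w^2,&0\le w<n,\\
 \kappa n^2,&w\ge n.\end{cases}
\]
This function is chosen so that
\begin{equation}\label{eq:g}
 g(n,w)+g(w,n)\le\tfrac23nw.
\end{equation}
The \emph{surplus} of $X$ in type $h$ is
\[
 e_h(X)=\max_W\bigl(R(X,W)-g(n,|W|)\bigr),
\]
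where $W$ runs over the targets of type $h$. The empty target shows that
$e_h(X)\ge0$. By \eqref{eq:MS}, a positive value requires $|W|<n$. Finally,
put
\[
 F(X)=M_P(X)+\sum_{h\ne0}e_h(X),\qquad Q(n)=\frac13(n^2-n).
\]

\begin{proposition}[Copies and surplus together]\label{prop:main}
Every set $X$ of $n\ge1$ integers satisfies $F(X)\le Q(n)+K(n-1)$.
\end{proposition}

Theorem~\ref{thm:general} follows because $M_P(X)\le F(X)$. We prove the
proposition by induction on $n$. For $n=1$ we have $F(X)=0$. From now on
$n\ge2$, and the proposition is assumed for smaller sets.

\subsection{Splitting modulo \texorpdfstring{$p$}{p}}
\begin{lemma}[The bound without the surplus]\label{lem:split}
Under the induction hypothesis, every set $X$ of $n$ integers satisfies
$M_P(X)\le Q(n)+K(n-2)$.
\end{lemma}
\begin{proof}
Translating and rescaling $X$ does not change $M_P(X)$, so we may assume that
$X$ meets at least two classes modulo $p$. Write its nonempty classes as
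$i+pY_i$, and put $m_i=|Y_i|$. In a solution, $x$ and $y$ lie in the same
class. If $x=i+px'$ and $y=i+py'$, the equation becomes
\[
 L(x',y')=-\frac{c_3}p(z-i).
\]
As $z$ runs over $j+pY_j$ with $j\ne i$, the right side runs over a target of
size $m_j$. Different $j$ give different types. Therefore
\begin{align*}
 M_P(X)&\le\sum_iF(Y_i)+\sum_{i\ne j}g(m_i,m_j)\\
 &\le\sum_iQ(m_i)+K(n-2)+\frac23\sum_{i<j}m_im_j=Q(n)+K(n-2),
\end{align*}
by the induction hypothesis and \eqref{eq:g}.
\end{proof}

\section{Primes at Least Five}\label{sec:five}
\subsection{An inequality for weights on a cycle}
When $p\ge5$, the shortage visible in \eqref{eq:trivial} already pays for the
surplus.

\begin{lemma}[Total surplus on a long cycle]\label{lem:cycle}
Let $p\ge5$ be prime. Let $x_r\ge0$, for $r\in\Z/p\Z$, have sum $1$, and put
\[
 \sigma=\sum_rx_r^2,\qquad J_h(w)=\sum_r\Phi(x_{r+h},x_r,w),\qquad
 E_h=\max_{0\le w\le1}\Bigl(J_h(w)-\frac23w+\frac14w^2\Bigr).
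\]
Then $\sum_{h\ne0}E_h\le(\frac13-\sigma)_+$.
\end{lemma}
\begin{proof}
Let $x_i\ge x_j$ be the two largest weights. Let $\nu$ be the smallest, taken
at a third vertex $o$. Put
\[
 \mu=\frac{x_i+x_j}2,\qquad\eps=x_i-x_j,\qquad N_h=\sum_rx_{r+h}x_r.
\]
Then $N_h\le\min\{1/4,\sigma\}$ and $\sum_{h\ne0}N_h=1-\sigma$. We regard
$J_h$ as a sum over the edges $\{r,r+h\}$ of a cycle.

\smallskip\noindent\emph{Step 1: two easy ranges.}
Suppose that $x_i-\nu\ge2/5$. Direct both arcs of the cycle from $i$ to $o$.
The heads of the edges have total weight $1-(x_i-\nu)$, and the tails have
total weight $1+(x_i-\nu)$. Lemma~\ref{lem:sum} with
$\alpha=(25s^2-4)/21$ gives
\[
 J_h(w)\le\frac{25s^2-4}{84}+(1-s)w\qquad(2/5\le s\le1).
\]
For $w\le2/15$ take $s=2/5$, so that
$J_h(w)\le\frac35w\le\frac23w-\frac14w^2$. For larger $w$ take
$s=\frac13+\frac w2$, so that
\[
 J_h(w)-\frac23w+\frac14w^2\le-\frac{177s^2-168s+40}{252}<0.
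\]
Thus all $E_h$ vanish. We may assume $x_i-\nu<2/5$, and so $\eps<2/5$.

Lemma~\ref{lem:sum} also gives $J_h(w)\le s^2N_h+(1-s)w$ for $0\le s\le1$.
Taking $s=8/9$ shows that $J_h(w)\le\frac23w-\frac14w^2$ on $[4/9,1]$. Since
$J_h=J_{-h}$, we can choose maximizers $w_h=w_{-h}\le4/9$ in the definition of
$E_h$. Taking instead $s=\frac13+\frac12w_h$ gives
\[
 E_h\le N_hs^2-\Bigl(s-\frac13\Bigr)^2\le\frac{N_h}{9(1-N_h)}
 \le\frac{N_h}{9(1-\sigma)}.
\]
Hence $\sum E_h\le1/9$, which suffices if $\sigma\le2/9$. If $\mu\le2/9$, then
$x_i<1/2$ and $\sigma\le x_i^2+(1-x_i)x_j\le\mu\le2/9$. So we may assume
$\mu>2/9$, and then $w_h\le2\mu$.

\smallskip\noindent\emph{Step 2: separating the heaviest edge.}
Replace the edges $\{i,i+h\}$ and $\{j,j+h\}$ by $\{i,j\}$ and $\{i+h,j+h\}$.
By \eqref{eq:exchange}, this does not decrease the sum defining $J_h$. The new
cycle consists of the edge $\{i,j\}$ and a path from $i$ to $j$ through all
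the other vertices. The sum of $x_rx_{r'}$ over the edges of this path is
\[
 N_h^*=N_h-x_ix_{i+h}-x_jx_{j+h}+x_{i+h}x_{j+h}.
\]
Put $m=1-2\mu$, which is positive because $x_i-\nu<2/5$. Also put
\[
 \ell=\mu-\nu,\qquad H=(1-\mu)^2-\ell^2=m+\nu(2\mu-\nu)\ge m.
\]
Direct the path towards $o$. Its heads and tails have total weights $m+\nu$
and $1-\nu$. By Lemma~\ref{lem:sum}, it contributes at most
\[
 \alpha N_h^*+w_h\bigl(1-\mu-\sqrt{\ell^2+\alpha H}\bigr).
\]
With $y_h=\min\{w_h,\eps\}$, the remaining edge satisfies
\[
 \Phi(x_i,x_j,w_h)+\frac14w_h^2
 =\Bigl(\mu-\frac{\eps-y_h}2\Bigr)w_h-\frac14y_h^2,
\]
because $w_h\le2\mu$. Now choose
\[
 y=\max_hy_h,\qquad s=\frac13-\frac{\eps-y}2,\qquad
 \alpha=\frac{(s^2-\ell^2)_+}H\le\frac{s^2}{(1-\mu)^2}\le\frac49.
\]
Adding the two contributions gives $E_h\le\alpha N_h^*-\frac14y_h^2$. The
maximum $y$ occurs for at least two values of $h$, so
\begin{equation}\label{eq:cycle1}
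 \sum_{h\ne0}E_h\le\alpha\sum_{h\ne0}N_h^*-\frac12y^2.
\end{equation}
If $\alpha=0$ we are done. We may therefore assume $\ell<s\le1/3$.

\smallskip\noindent\emph{Step 3: summing over the paths.}
Put $z_r=x_r-\nu$ and $Z=\sum_{r\ne i,j}z_r(\ell-z_r)\ge0$. Summing the
formula for $N_h^*$ gives
\[
 \sum_{h\ne0}N_h^*=m-\sum_{r\ne i,j}x_r^2+N_{j-i}^*
 =H+\sum_{\{r,r'\}}z_rz_{r'}-\sum_{r\ne i,j}z_r^2,
\]
where $\{r,r'\}$ runs over the edges of the path for $h=j-i$. We have $z_o=0$,
and every other interior vertex is the head of exactly one edge. Moreover
$z_r\le\ell$ for $r\ne i$, while $z_i=\ell+\eps/2$. Hence
\begin{equation}\label{eq:cycle2}
 \sum_{h\ne0}N_h^*\le H+Z+\frac\eps2m\le\frac65H+Z.
\end{equation}

\smallskip\noindent\emph{Step 4: comparison with $\sigma$.}
Replace both $x_i$ and $x_j$ by $\mu$. The sum of squares becomes
$\sigma'=\sigma-\eps^2/2$. All the new $z_r$ lie in $[0,\ell]$, and
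$Z=\sum_rz_r(\ell-z_r)$. We claim that
\begin{equation}\label{eq:cycle3}
 \sigma'+\frac45Z\le\frac15+\frac65\ell^2.
\end{equation}
For $p=5$, the left side equals
$\frac15+\frac45\ell\sum_rz_r-\frac25\sum_{r<r'}z_rz_{r'}$. This is affine in
each variable, so on $[0,\ell]^5$ it is largest at a corner. At a corner with
$c$ nonzero coordinates it equals $\frac15+\frac15c(5-c)\ell^2$, which proves
the claim. For $p\ge7$, we use $\ell\le1/3$ to get
\[
 \sigma'+Z=\mu+\nu-p\mu\nu\le\mu+\nu-6\mu\nu
 =\frac16+\frac32\ell^2-\frac32\Bigl(\mu+\nu-\frac13\Bigr)^2
 \le\frac15+\frac65\ell^2.
\]

Combining \eqref{eq:cycle1}, \eqref{eq:cycle2} and \eqref{eq:cycle3}, we obtain
\[
 \sigma+\sum_{h\ne0}E_h\le\frac15+\frac65s^2+\frac{\eps^2-y^2}2
 =\frac13-\frac15(\eps-y)(2-4\eps-y)\le\frac13,
\]
since $y\le\eps<2/5$.
\end{proof}

\subsection{Completing the induction}
\begin{proof}[Proof of Proposition~\ref{prop:main} for $p\ge5$]
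Take $x_r=n_r/n$. Lemma~\ref{lem:LP} gives $e_h(X)\le n^2E_h+p/4$, so
Lemma~\ref{lem:cycle} yields
\[
 F(X)\le M_P(X)+\Bigl(\frac13n^2-\sum_rn_r^2\Bigr)_++K.
\]
If the middle term is zero, apply Lemma~\ref{lem:split}. Otherwise
\eqref{eq:trivial} gives $F(X)\le\frac13n^2-n+K\le Q(n)+K(n-1)$.
\end{proof}

\section{The Prime Three and the Pattern
\texorpdfstring{$\{0,1,3\}$}{0,1,3}}\label{sec:three}
In this section $p=3$, labels are read modulo $3$, and the types are
$h=\pm1$. The function $g(n,w)=\frac13\bigl(n^2-(n-w)_+^2\bigr)$ is now
nondecreasing in $w$.

\subsection{Splitting by parity}
Translating $X$ shifts $L$ by a multiple of $c_3$, so it does not change
$F(X)$. Dividing a set of even integers by $2$ does not decrease $F$. Indeed,
we may discard the odd elements of a target and halve the others, obtaining a
target of the opposite type that is no larger. We may therefore assume that
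$X$ has an even part $U$ and an odd part $V$ with
\[
 u=|U|\ge v=|V|>0.
\]
Let $u_r$ and $v_r$ count their elements of label $r$, so that $n_r=u_r+v_r$.
Put $I_h=\sum_ru_{r+h}v_r$, and define
\[
 B=I_0+\frac12v^2-\frac23uv,\qquad
 B_h=\frac23(I_0-I_h)+\frac12v^2-\frac13uv\quad(h=\pm1).
\]
Since $I_0+I_1+I_{-1}=uv$, we have
\begin{equation}\label{eq:Bsum}
 B_1+B_{-1}=2B.
\end{equation}

Let $2^j$ be the exact power of $2$ dividing $c_2$. Give $x\in X$ the
\emph{color} $\lfloor c_1x/2^j\rfloor\bmod2$, and give an element $s$ of a
target the color $\lfloor s/2^j\rfloor\bmod2$. Then $L(x,y)$ has the parity of
$x$. As a target element, it has the color of $x$ if $y$ is even, and the
other color if $y$ is odd.

By \eqref{eq:differences}, $x$ and $z$ have equal parity in any solution. At
most $I_0$ solutions have $x,z\in U$ and $y\in V$, because $x$ and $y$ have
the same label. If $x,z\in V$ and $y\in U$, then $d$ is odd, so $x$ and $z$
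have different colors. There are at most $v^2/2$ such pairs $(x,z)$. Hence
\begin{equation}\label{eq:parity}
 M_P(X)\le M_P(U)+M_P(V)+\frac23uv+B.
\end{equation}

Thus $-B$ is available to pay for the surplus that $X$ has beyond that of $U$.
We show that a type with appreciable surplus needs at most
$\min\{-B,-B_h/2\}$, up to a constant. The first bound is used if there is one
such type, and the second if there are two. The next three lemmas do this for
$h=1$. They are inequalities for nonnegative real numbers $u_r,v_r$ with
$u\ge v>0$.

\subsection{When the odd class is large}
\begin{lemma}[Targets of either parity]\label{lem:large}
Let $w',w''\ge0$ and $w=w'+w''\le n$, and suppose that $v>\frac23(n-w)$. Put
\[
 E=\sum_r\bigl(\Phi(u_{r+1},n_r,w')+\Phi(v_{r+1},n_r,w'')\bigr)-g(n,w).
\]
If $E>0$, then $E\le\min\{-B,-B_1/2\}$.
\end{lemma}
\begin{proof}
Scale so that $n=1$. Put
\[
 t=\frac23(1-w),\quad\theta=\frac tv,\quad\rho=\frac vu,\quad
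 \alpha=(1-t)(1-\theta\rho),\quad\eps=\frac{\theta(1-\rho)}{1-\theta\rho}.
\]
Then $0\le\eps\le\theta<1$, and
$\tau_\alpha(u,1)=\tau_{\alpha(1-\eps)}(v,1)=t$. Two applications of
Lemma~\ref{lem:sum} give
\[
 E\le tw+\alpha\sum_rn_{r+1}n_r-\alpha\eps\sum_rv_{r+1}n_r-\frac13+\frac34t^2.
\]
Let $\xi_r=n_r-1/3$ and $\eta_r=v_r-v/3$, and write $\|\cdot\|$ for the
Euclidean norm. We have $\sum_r\xi_r\xi_{r+1}=-\frac12\|\xi\|^2$ and
$\alpha(1-\eps v)=(1-t)(1-2t)$. Therefore
\[
 E\le-\frac{t^2}{12}-\frac\alpha2\|\xi\|^2-\alpha\eps\sum_r\eta_r\xi_{r-1}.
\]
Let $B^*$ be either $B$ or $B_1$. Substituting $u_r=n_r-v_r$ gives
\[
 B^*=\frac12v^2-\frac13uv-\|\eta\|^2+\sum_r\eta_r\xi_r^*,
\]
where $\xi_r^*=\xi_r$ or $\xi_r^*=\frac23(\xi_r-\xi_{r+1})$, respectively. The
vector $\psi_r=\eps\xi_r^*-2\xi_{r-1}$ has squared norm
$(4+2\eps+\eps^2)\|\xi\|^2$ or $(4+\frac43\eps^2)\|\xi\|^2$. Both are at most
$(4+3\theta)\|\xi\|^2$, so
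\[
 \eps\sum_r\eta_r\psi_r-\|\xi\|^2\le\eps^2\Bigl(1+\frac34\theta\Bigr)\|\eta\|^2.
\]
Put $\lambda=\alpha\eps^2\in[0,1]$. Using $\|\eta\|^2\le\frac23v^2$, we get
\[
 2E+\lambda B^*
 \le-\frac{t^2}6+\lambda v^2\Bigl(\frac{1+\theta}2-\frac1{3\rho}\Bigr)
 \le-\frac{t^2}6+\lambda v^2\,\frac{1+\theta}2\Bigl(1-\frac1{3\rho}\Bigr).
\]
If $\rho\le1/3$, this is at most zero. Otherwise $v>1/4$, so $t\ge\theta/4$,
and
\[
 \lambda v^2\le(1-t)(1-\rho)t^2,\qquad
 (1-t)\frac{1+\theta}2\le\frac34,\qquad
 (1-\rho)\Bigl(1-\frac1{3\rho}\Bigr)\le\frac43-\frac2{\sqrt3}<\frac29.
\]
So $2E+\lambda B^*\le0$ in all cases. If $E>0$, it follows that $B^*<0$ and
$E\le-B^*/2$. Applying this to both choices of $B^*$ proves the lemma.
\end{proof}

\subsection{When the odd class is small}\label{sec:small}
Here an optimal target will turn out to contain only even integers, and we
keep track of colors. Throughout this subsection, assume that
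\[
 w>0,\qquad v\le\tfrac23(n-w).
\]
Let $u_r=u_{r,0}+u_{r,1}$ and $w=w_0+w_1$ be splittings into nonnegative
parts, with the color index $f$ read modulo $2$. Suppose that $S_r,T_r\ge0$
satisfy
\begin{equation}\label{eq:ST}
 \begin{gathered}
 S_r\le\sum_f\Phi(u_{r+1,f},u_r,w_f),\qquad
 T_r\le\sum_f\Phi(u_{r+1,f+1},v_r,w_f),\\
 S_r+T_r\le\Phi(u_{r+1},n_r,w).
 \end{gathered}
\end{equation}
These numbers stand for the pairs in which $y$ has label $r$ and is even or
odd, respectively. Put
\[
 E=\sum_r(S_r+T_r)-g(n,w),\qquad D=\sum_rT_r-\frac23vw.
\]
By homogeneity we take $v=1$ in both proofs below, so that $n\ge2$ and
$n-w\ge3/2$. Lemma~\ref{lem:linear} gives, for $0\le\zeta\le1$,
\begin{equation}\label{eq:shift}
 \frac{S_r+T_r}w\le(1-\zeta)u_{r+1}+\zeta\bigl(n_r-(1-\zeta)w\bigr)_+.
\end{equation}
We will choose $\zeta$ depending on $r$ so that all the terms $u_r$ cancel
against $B$ or $B_1$.

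\begin{lemma}[The bound needed for one type]\label{lem:one}
If $E>0$, then $\min\{E,D\}\le-B$.
\end{lemma}
\begin{proof}
First let $w\ge1$. Take $\zeta=v_{r+1}$ in \eqref{eq:shift}. Since
$(1-\zeta)w\ge v_r$, summing gives
$\frac1w\sum_r(S_r+T_r)\le u-I_0+I_{-1}$. By \eqref{eq:ST}, $\sum_rT_r$ is at
most $I_1$ and at most $w$, so $(2-\frac1w)\sum_rT_r\le I_1+w-1$. Adding these
bounds, we find that
\[
 \frac Ew+\Bigl(2-\frac1w\Bigr)D+2B\le0.
\]
The coefficients of $E$ and $D$ are nonnegative with sum $2$, so the claim
follows.

Now let $w\le1$, and put $\Delta_r=v_{r+1}-v_r$. We first show that $E>0$
forces
\begin{equation}\label{eq:lower}
 n_r\ge\frac16+\frac{1-\Delta_r}3=\frac16+\frac{2v_r+v_{r-1}}3
 \qquad\text{for every }r.
\end{equation}
Let $s=u_{r-1}+n_{r+1}=n-n_r-v_{r-1}$. If $s<w$, then
$n_r>\frac32-v_{r-1}\ge\frac12+v_r$, which is enough. If $s\ge w$, then
$\Phi(u_{r-1},n_{r+1},w)\le\frac12ws-\frac14w^2$, by Lemma~\ref{lem:linear}
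with $t=w/2$ and $y=\max\{u_{r-1},n_{r+1}\}$. Also $S_r+T_r\le wn_r$ and
$S_{r-1}+T_{r-1}\le wu_r$. Thus $E>0$ implies
\[
 \frac23n-\frac w3<n_r+u_r+\frac s2-\frac w4.
\]
This rearranges to $\frac32n_r>\frac1{12}(2n-w)+v_r+\frac12v_{r-1}$, and
\eqref{eq:lower} follows because $2n-w\ge3$.

Choose $\beta$ with $\max_r(-\Delta_r)\le\beta\le1$. Put
$\zeta_r=(\beta+\Delta_r)/3$ and $\bar w=\min\{w,1/2\}$. By \eqref{eq:lower},
both $n_r$ and $(1-\zeta_r)w$ are at least
$\frac13\bar w+\frac13w(1-\Delta_r)$. So \eqref{eq:shift} gives
\begin{align*}
 \frac1w\sum_r(S_r+T_r)
 &\le\sum_r\Bigl[(1-\zeta_r)u_{r+1}
   +\zeta_r\Bigl(u_r+v_r-\frac{\bar w+w(1-\Delta_r)}3\Bigr)\Bigr]\\
 &=\frac43u-I_0+\frac\beta3(1-w-\bar w)
   -\Bigl(\frac16-\frac w9\Bigr)\sum_r\Delta_r^2.
\end{align*}
Here we used $1-\zeta_{r-1}+\zeta_r=\frac43-v_r$ and
$\sum_r\Delta_rv_r=-\frac12\sum_r\Delta_r^2$. Equivalently,
\[
 \frac Ew+B\le\frac\beta3(1-w-\bar w)-\frac{1-2w}6
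 -\Bigl(\frac16-\frac w9\Bigr)\sum_r\Delta_r^2.
\]
For $w\ge1/2$ take $\beta=1$, so that the first two terms cancel. For
$w\le1/2$ take $\beta=\max_r(-\Delta_r)$. Then $\sum_r\Delta_r^2\ge\beta^2$,
and the right side is at most $-\frac16(1-2w)(1-\beta)^2$. In both cases
$E\le E/w\le-B$.
\end{proof}

\begin{lemma}[The bound needed for two types]\label{lem:two}
If $E>0$, then $\min\{E,D\}\le-B_1/2$.
\end{lemma}
\begin{proof}
Rotate the labels so that $v_0=\max_rv_r$. Then $v_0-v_r\le1-2v_r$ for
$r\ne0$.

\smallskip\noindent\emph{Small targets.}
Let $w\le1/2$. Take $\zeta_r=\frac23(v_0-v_r)$ in \eqref{eq:shift}, and use
$(n_r-t)_+\le u_r+(v_r-t)_+$. The terms involving the $u_r$ add up to
$u-\frac23(I_0-I_1)$. Hence
\[
 \frac Ew+B_1\le\sum_r\zeta_r\bigl(v_r-(1-\zeta_r)w\bigr)_+-\frac{1-2w}6.
\]
The right side is convex in $w$. At $w=0$ it is at most
$\frac23(v_0-v_0^2)-\frac16\le0$. At $w=1/2$ it vanishes, since $\zeta_0=0$
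and $\zeta_r\le1-2v_r$ for $r\ne0$. So $2E\le E/w\le-B_1$.

From now on let $\omega=2w-1\ge0$. We will prove
\begin{equation}\label{eq:goal}
 \sum_r\Bigl(\frac{S_r}w+2T_r\Bigr)
 \le\sum_r\Bigl(1-\frac23(v_r-v_{r-1})\Bigr)u_r+\frac\omega2.
\end{equation}
This is the same as $\frac1wE+(2-\frac1w)D+B_1\le0$, which implies the lemma.
Put
\[
 \theta_f=w_f/w,\qquad\chi=\theta_0\theta_1\le1/4.
\]
By \eqref{eq:ST},
\begin{equation}\label{eq:degree}
 \frac{S_r}w\le\sum_f\theta_f\min\{u_{r+1,f},u_r\}.
\end{equation}

\smallskip\noindent\emph{A label with $v_r\le1/2$.}
We claim that if $0\le\delta\le1-2v_r$ and $0\le\zeta\le1-2v_r-2\chi\delta$,
then
\begin{equation}\label{eq:light}
 \frac{S_r}w+2T_r\le(1-\chi\delta-\zeta)u_{r+1}+\zeta u_r
 +2\chi v_r(\omega+\delta).
\end{equation}
Note that $v_r\le w$. We start from the two inequalities
\begin{align}
 S_r+T_r&\le tu_{r+1}+(w-t)u_r\qquad(v_r\le t\le w),\label{eq:first}\\
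 \frac{v_r}wS_r+T_r&\le v_ru_{r+1}+2\chi v_r(w-v_r).\label{eq:second}
\end{align}
The first follows from \eqref{eq:shift}. For the second, apply
Lemma~\ref{lem:linear} with $t=\theta_fv_r$ to term $f$ in the bound for
$T_r$, and add $v_r$ times \eqref{eq:degree}. Multiply \eqref{eq:first} by
$(1-\delta-2v_r)/(w-v_r)$ and \eqref{eq:second} by $(\omega+\delta)/(w-v_r)$,
and add. As $t$ varies, we obtain
\begin{equation}\label{eq:third}
 \frac{1-\delta}wS_r+2T_r\le(1-\delta-\zeta')u_{r+1}+\zeta'u_r
 +2\chi v_r(\omega+\delta)
\end{equation}
for every $\zeta'\in[0,1-\delta-2v_r]$. (If $v_r=w$, then
$\omega=\delta=\zeta'=0$, and \eqref{eq:first} alone gives this.) Next,
\begin{equation}\label{eq:fourth}
 \frac{S_r}w\le(1-\chi-\zeta'')u_{r+1}+\zeta''u_r
 \qquad(0\le\zeta''\le1-2\chi).
\end{equation}
It is enough to check the two endpoints. Since $\chi\le\theta_f\le1-\chi$,
term $f$ of \eqref{eq:degree} is at most $(1-\chi)u_{r+1,f}$, and also at most
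$\chi u_{r+1,f}+(\theta_f-\chi)u_r$. Summing over $f$ gives the endpoints.
Adding $\delta$ times \eqref{eq:fourth} to \eqref{eq:third} proves
\eqref{eq:light}, with $\zeta=\zeta'+\delta\zeta''$.

If $v_0\le1/2$, apply \eqref{eq:light} to all three labels with $\delta=0$ and
$\zeta=\frac13(1-2v_r)$. The sum gives \eqref{eq:goal}, because
$2\chi\le1/2$.

\smallskip\noindent\emph{A label with more than half of the odd class.}
It remains to treat $v_0>1/2$. Put
\[
 d=2v_0-1,\qquad\delta=\min\{d,\omega/2\},\qquad t_f=\theta_f/2+\chi\delta.
\]
Both
\[
 2(v_0-t_f)=d+\theta_{f+1}-2\chi\delta\qquad\text{and}\qquad
 2(w_f-t_f)=\theta_f(\omega-2\theta_{f+1}\delta)
\]
are nonnegative. Apply Lemma~\ref{lem:linear} with $t=t_f$ to term $f$ in the
bound for $T_0$. Together with \eqref{eq:degree}, this gives
\begin{equation}\label{eq:heavy}
 \frac{S_0}w+2T_0\le(1+2\chi\delta)u_1
 +\frac\omega2(d+2\chi-2\chi\delta)-\chi\delta(2d+1-4\chi\delta).
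\end{equation}
For $r=1,2$, use \eqref{eq:light} with
\[
 \zeta_1=\frac23(v_0-v_1)-2\chi\delta,\qquad
 \zeta_2=\frac23(v_0-v_2)-\chi\delta.
\]
These choices are allowed, since $\delta\le d\le v_0-v_r\le1-2v_r$ and
$\chi\le1/4$. Add the two resulting inequalities to \eqref{eq:heavy}. The
coefficients of $u_0,u_1,u_2$ are
\[
 1-\chi\delta-\zeta_2,\qquad1+2\chi\delta+\zeta_1,\qquad
 1-\chi\delta-\zeta_1+\zeta_2,
\]
and these agree with \eqref{eq:goal}. Since $v_1+v_2=(1-d)/2$, the other terms
add up to
\[
 \frac\omega2-\frac\omega2(1-d)(1-4\chi)
 +\chi\bigl[\omega(d-\delta)-\delta(3d-4\chi\delta)\bigr].
\]
The choice of $\delta$ gives $\omega(d-\delta)=2\delta(d-\delta)$, so the
bracket is at most $-\delta(d+\delta)\le0$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Completing the induction}
\begin{proof}[Proof of Proposition~\ref{prop:main} for $p=3$]
We claim that for $h=\pm1$,
\begin{equation}\label{eq:alternative}
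 e_h(X)>3\quad\Longrightarrow\quad
 e_h(X)\le e_h(U)+\min\{-B,-B_h/2\}+3.
\end{equation}
Reversing the labels exchanges $I_1$ and $I_{-1}$, so it is enough to treat
$h=1$. Suppose that $e_1(X)>3$. Let $W$ attain this value and put $w=|W|$.
Then $0<w<n$.

First suppose that $v>\frac23(n-w)$. Let $w'$ and $w''$ count the even and odd
elements of $W$. Sort the pairs $(x,y)$ by the parity and label of $x$. Six
applications of Lemma~\ref{lem:LP} give $e_1(X)\le E+3/2$, with $E$ as in
Lemma~\ref{lem:large}. Thus $E>0$, and that lemma gives
\eqref{eq:alternative}.

Now suppose that $v\le\frac23(n-w)$. Deleting an element of $W$ cannot
increase $R(X,W)-g(n,|W|)$. So each element of $W$ has at least
\[
 g(n,w)-g(n,w-1)=\frac23(n-w)+\frac13>v
\]
representations as $L(x,y)$ with $x,y\in X$. An odd integer has at most $v$
representations, since $x$ must lie in $V$ and determines $y$. Hence $W$
consists of even integers, and $x\in U$ in every pair counted by $R(X,W)$.

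Let $S_r'$ and $T_r'$ count those pairs in which $y$ has label $r$ and lies in
$U$ or $V$, respectively. Put $S_r=(S_r'-\frac12)_+$ and
$T_r=(T_r'-\frac12)_+$, and split $u_r$ and $w$ by color. Then
Lemma~\ref{lem:LP} gives \eqref{eq:ST}. With $E$ and $D$ as in
Section~\ref{sec:small}, we have
\[
 e_1(X)\le E+3,
\]
so $E>0$. Also $w<u$, so $g(n,w)=g(u,w)+\frac23vw$. As $\sum_rS_r'=R(U,W)$, it
follows that
\[
 e_1(X)\le e_1(U)+D+\frac32.
\]
Since $e_1(U)\ge0$, the two bounds give $e_1(X)\le e_1(U)+\min\{E,D\}+3$.
Lemmas~\ref{lem:one} and~\ref{lem:two} now complete the proof of
\eqref{eq:alternative}.

If $e_1(X)$ and $e_{-1}(X)$ are both at most $3$, then Lemma~\ref{lem:split}
gives $F(X)\le Q(n)+6(n-1)$. Otherwise,
\[
 e_1(X)+e_{-1}(X)\le e_1(U)+e_{-1}(U)-B+6.
\]
When exactly one surplus exceeds $3$, this follows from the bound $-B$ in
\eqref{eq:alternative}. When both do, it follows from the bounds $-B_h/2$ and
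\eqref{eq:Bsum}. Add \eqref{eq:parity}, and apply the induction hypothesis to
$U$ and $V$:
\[
 F(X)\le F(U)+F(V)+\frac23uv+6
 \le Q(u)+Q(v)+\frac23uv+6(n-1)=Q(n)+6(n-1).
\]
This completes the induction, and with it the proofs of
Theorems~\ref{thm:general} and~\ref{thm:013}.
\end{proof}

\end{document}
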